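# The Giampietro–Darmon formula in arbitrary genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giampietro and Darmon conjectured a factorisation for a product of CM values of $p$-adic theta functions on a Shimura curve $X_N$ of genus zero. Daas proved it for the 29 discriminants for which $X_N/w_N$ has genus zero. We remove the genus hypothesis. At every squarefree level, the product equals the predicted rational number times an explicit $p$-adic unit attached to a modular symbol. The two CM discriminants need not be coprime, and one of them need not be fundamental. The logarithm of the unit is a combination of derivatives of $p$-adic $L$-functions. We deduce that the uncorrected formula holds identically for only finitely many $N=pq$, and that it nevertheless holds for infinitely many pairs of discriminants in a case of positive genus.

## 1. Introduction

### 1.1. Previous results

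Let $N=pq$, and let $\Gamma\backslash\mathcal H_p$ be the $p$-adic uniformisation of the Shimura curve $X_N$. Let $D_1,D_2<0$ be coprime fundamental discriminants, with $p$ and $q$ inert in both fields. Put $D=D_1D_2$, and let $w_i$ be the number of roots of unity in $\mathbb Q(\sqrt{D_i})$. For $\tau_1,\tau_2\in\mathbb Q_{p^2}\setminus\mathbb Q_p$, with conjugates $\tau_1',\tau_2'$, put
$$[\tau_1,\tau_2]=\frac{(\tau_1-\tau_2)(\tau_1'-\tau_2')}{(\tau_1'-\tau_2)(\tau_1-\tau_2')}.$$
Let $\Theta$ be the product of $[\tau_1,\gamma\tau_2]$ over $\gamma\in\Gamma$ and over one class-group orbit of CM points $\tau_i$ of each discriminant $D_i$. Define $\Theta_p$ in the same way, after moving $\tau_2$ by the Atkin–Lehner involution at $p$. The Giampietro–Darmon formula is
$$\Big(\frac{\Theta}{\Theta_p}\Big)^{\pm 2/(w_1w_2)}=\pm\prod_{\substack{x^2<D\\ x^2\equiv D\ (4N)}}\mathfrak F\Big(\frac{D-x^2}{4N}\Big)^{\delta(x)}.\tag{GD}$$
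Here $\mathfrak F$ is the prime-power valued function of Gross and Zagier [GZ], and $\delta(x)=\pm1$ is recalled below. The following was known.

* Giampietro and Darmon [GD] conjectured the formula for $N=6,10,22$. Daas [D1] proved it in most of these cases. Crabit Nicolau [Cr] gave another proof of its archimedean version.
* Daas [D2] proved (GD) whenever $X_N/w_N$ has genus zero, which happens for 29 values of $N$. He suggested [D2, Remark 1.4] that the left side is algebraic only in those cases.
* In higher genus, Daas interprets the logarithm of the discrepancy as a $p$-adic height pairing. See the introduction of [D1], which refers to his thesis.
* Bordignon and Hassan [BH, Theorem A] treat general level and even weight, for coprime discriminants. They show that after applying a Hecke operator that kills the relevant newforms, the analogue of $\log_p(\Theta/\Theta_p)$ is a rational multiple of the logarithm of a rational number, up to a power of $\sqrt D$.

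We prove an exact multiplicative formula, with no genus hypothesis and no Hecke operator, and we prove a converse.

### 1.2. Setting

Let $N=N^-N^+$ be squarefree, where $N^->1$ has an even number of prime factors. Fix a prime $p\mid N^-$, and put $M=N/p$ and $\Lambda=\mathbb Z[1/p]$. Let $B$ be the definite quaternion algebra of discriminant $N^-/p$, and fix $B\otimes\mathbb Q_p\cong M_2(\mathbb Q_p)$. Let $R\subset B$ be an Eichler $\Lambda$-order of level $N^+$, and $\Gamma\subset R^\times$ the subgroup of elements of norm one.

A pair $(D_1,D_2)$ of negative discriminants is *admissible* if $D_1$ is fundamental, $D=D_1D_2$ is not a square, and for $i=1,2$
$$\Big(\frac{D_i}{\ell}\Big)=-1\ \text{ for }\ell\mid N^-,\qquad \Big(\frac{D_i}{\ell}\Big)=1\ \text{ for }\ell\mid N^+.$$
We do not assume that $D_2$ is fundamental or prime to $D_1$. Put $\chi_i=\big(\frac{D_i}{\cdot}\big)$, $\theta_i=(D_i+\sqrt{D_i})/2$ and $\mathcal O_i=\mathbb Z[\theta_i]$. Fix $\sqrt{D_i}\in\mathbb Q_{p^2}$ and set $\sqrt D=-\sqrt{D_1}\sqrt{D_2}\in\mathbb Z_p^\times$.

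**The CM product.** Let $\iota:\mathcal O_i\to R$ be an embedding, not necessarily optimal. Its CM point $\tau$ is defined by requiring $(\tau,1)^t$ to be an eigenvector of $\iota(\sqrt{D_i})$ with eigenvalue $\sqrt{D_i}$. Its *sign* is $s(\iota)=(-1)^{v_p(\tau-\tau')}$. Its *orientation* is the induced isomorphism
$$\mathcal O_i/M\mathcal O_i\longrightarrow \mathbb F:=\prod_{\ell\mid M}R_\ell/\operatorname{rad}R_\ell .$$

Fix an orientation $o_1$ of $\mathcal O_1$. The orientations $o_2$ of $\mathcal O_2$ correspond bijectively to the classes $r \bmod 2M$ with $r^2\equiv D\pmod{4M}$; see §3. Define
$$J_r=\prod_{(\iota_1,\iota_2)}[\tau_1,\tau_2]^{s(\iota_1)s(\iota_2)} .$$
The product is over pairs of embeddings with orientations $(o_1,o_2)$, modulo simultaneous conjugation by $R^\times$. It converges in $\mathbb Q_p^\times$. In the setting of §1.1 we have $\Theta/\Theta_p=J_r^{w_1w_2/2}$ by Lemma 4, so $J_r$ is the left side of (GD).

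**The rational number.** Let $Q=[a,b,c]=aX^2+bXY+cY^2$ be a form over $\Lambda$ of discriminant $D$. Put $\chi(Q)=\chi_1(t)$ if $Q$ represents some $t$ prime to $D_1$, and $\chi(Q)=0$ otherwise. This is the genus character of [GKZ, §I.2].

For $x\in D+2\Lambda$ with $x^2<D$, put $n_x=(D-x^2)/4$. For a positive divisor $c$ of $n_x$ in $\Lambda$, put $\varepsilon_x(c)=\chi([-n_x/c,x,c])$.

For an integer $x$ with $x^2\equiv D\pmod{4p}$, let $\delta_p(x)=\pm1$ according as $(x\pm\sqrt D)/2\in p\mathbb Z_p$. Define
$$F(x)=\prod_{\substack{c\in\mathbb Z_{>0}\\ c\,\mid\, n_x/N}}c^{-\varepsilon_x(c)},\qquad
P_r=\prod_{\substack{x\in r+2M\mathbb Z,\ x^2<D\\ x^2\equiv D\ (4N)}}F(x)^{2\delta_p(x)} ,$$
where the divisibility in the first product is in $\mathbb Z$. For coprime fundamental discriminants, $F(x)=\mathfrak F(n_x/N)$ by Lemma 1.

**The correction.** For $y,z\in\mathbb P^1(\mathbb Q)$ put $i_Q(y,z)=\frac12(\operatorname{sgn}Q(y)-\operatorname{sgn}Q(z))$. Define a modular symbol by
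$$\phi_r\{y,z\}=\sum_Q\delta_p(b)\,\chi(Q)\,i_Q(y,z),$$
summed over the integral forms $Q=[a,b,c]$ of discriminant $D$ with $N\mid a$ and $b\equiv r\pmod{2M}$. The sum is finite, because every path is a sum of $SL_2(\mathbb Z)$-translates of $\{0,\infty\}$, and only finitely many integral forms of discriminant $D$ have $ac<0$.

Call a modular symbol *even* if $\phi\{-y,-z\}=\phi\{y,z\}$. An even $\mathbb Z$-valued symbol $\phi$ for $\Gamma_0(N)$ with $U_p\phi=-\phi$ defines an even measure on $\mathbb Z_p$ by
$$\mu_\phi(t+p^k\mathbb Z_p)=(-1)^k\phi\{t/p^k,\infty\}.$$
Put
$$E(\phi)=\lim_{k\to\infty}\ \prod_{0<t<p^k/2,\ p\nmid t}t^{\,\mu_\phi(t+p^k\mathbb Z_p)}\ \in\ \mathbb Z_p^\times/\{\pm1\}.\tag{1}$$
The limit exists because the $k$-th and $(k+1)$-st products agree modulo $p^k$ up to sign. Clearly $E(\phi+\phi')=E(\phi)E(\phi')$.

### 1.3. New results

**Theorem A.** *For all $N^-,N^+,p$, every admissible pair and every $r$, the symbol $\phi_r$ is even and satisfies $U_p\phi_r=-\phi_r$, and*
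$$J_r=\pm P_r\cdot E(\phi_r).$$

To recover the shape of (GD), choose an integer $r_0$ with $r_0^2\equiv D\pmod{4N}$ and $\delta_p(r_0)=1$. For $\ell\mid N$, let $\delta_\ell(x)=\pm1$ according as $x\equiv\pm r_0\pmod{2\ell}$. For $\ell=p$ this agrees with the earlier definition. Put $\delta=\prod_{\ell\mid N^-}\delta_\ell$.

Let $J=\prod J_r$, $P=\prod P_r$ and $\phi=\sum\phi_r$, taken over the classes $r$ with $\prod_{\ell\mid N^-/p}\delta_\ell(r)=1$. When $N=pq$ there is just one such class. The substitutions $x\mapsto-x$ and $Q\mapsto-Q$ give
$$P=\prod_{\substack{x^2<D\\ x^2\equiv D\ (4N)}}F(x)^{\delta(x)},\qquad \phi=\frac12\sum_{Q:\ N\mid a}\delta(b)\chi(Q)\,i_Q .\tag{2}$$
So $P$ is the right side of (GD), and $J=\pm P\cdot E(\phi)$.

Let $V\subset S_2(\Gamma_0(N))$ be the space of forms that are new at every prime dividing $N^-$ and fixed by every Atkin–Lehner involution. If $N^+=1$, it is spanned by the newforms with $a_\ell=-1$ for all $\ell\mid N$.

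**Theorem B.**

1. *The symbols $\phi$ of all admissible pairs lie in one lattice of rank $g=\dim V$. Hence any $g+1$ admissible pairs satisfy an exact relation $\prod_j J_j^{k_j}=\pm\prod_j P_j^{k_j}$, with integers $k_j$ not all zero.*
2. *If $V=0$, then $J=\pm P$ for every admissible pair. This covers the 29 levels of [D2]. It also covers $N=N^-\in\{330,510\}$, and $N\in\{30,42,66,70,78,105,110\}$ with any choice of $N^-$.*
3. *If $N^+=1$, there are algebraic numbers $\lambda_f$ such that*
$$\log_p(J/P)=\frac12\sum_{f}\lambda_f\,L_p'(f,1).$$
*Here $f$ runs over the newforms in $V$, and $L_p(f,s)$ is the $p$-adic $L$-function of [MTT]. If $D_1,D_2$ are coprime and fundamental, then $\lambda_f=0$ if and only if $L(f,\chi_1,1)L(f,\chi_2,1)=0$. If all $\lambda_f$ vanish, then $J=\pm P$.*

**Theorem C.** *There is an absolute constant $q_0$ with the following property. Let $p<q$ be primes with $q>q_0$, and let $N=N^-=pq$. Then there are at least $q^{1/2}$ admissible pairs of coprime fundamental discriminants for which $P$ is a power of $p$ but $J^{24}$ is not. If $p\le q^{1/1000}$, these pairs can be chosen with $\log_p(J/P)\neq0$; in particular $L_p'(f,1)\ne0$ for some newform $f\in V$.*

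Since $w_1w_2/2$ divides $12$, formula (GD) fails for these pairs, whatever signs and roots are chosen. Thus **there are only finitely many $N=pq$ for which (GD) holds at both primes and for all pairs**. In other words, the converse of the main theorem of [D2] holds for all but finitely many $N=pq$.

For individual pairs, however, the converse is false.

**Theorem D.** *Let $N=215$, so that $X_N/w_N$ has genus one. For $p=5$ and for $p=43$, formula (GD) holds for every admissible pair $(-47,D_2)$ of coprime fundamental discriminants. For example, $J=\pm5^{\pm2}$ for $(-47,-107)$. For $p=5$ it fails for $(-23,-52)$.*

So the suggestion in [D2, Remark 1.4] is false if read as a statement about each pair. We do not prove that $J$ is ever transcendental, and we do not determine the finitely many levels left open by Theorem C. As in [D2], the sign in Theorem A is not specified.

**Method and credits.** The proof of Theorem A uses no Galois deformations and no heights. We expand $J_r$ and $E(\phi_r)$ as products over the same index set and compare them term by term. Counting pairs of embeddings through the algebra they generate follows [GKZ, §I.3]. For coprime discriminants and $B$ of prime discriminant, the count is that of [HY] and [D2]. The cycle dual to $\phi$ is of the kind used in [GKZ], and Theorem B(3) is a $p$-adic counterpart of their formula; compare [Di] for a single quadratic field. The measure in §4 is inspired by [DV] and [DPV], and the product (1) by [MT].

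## 2. The genus character

Write $K=\mathbb Q(\sqrt{D_1})$. For $X,Y\in\mathbb Z_\ell$ with $X\equiv DY\pmod 2$, we have
$$\frac{X^2-DY^2}{4}\equiv \operatorname{Nm}\frac{X+D_2Y\sqrt{D_1}}2\pmod{D_1\mathbb Z_\ell},\tag{3}$$
because $4\mid D_2(D_2-1)$. A product of two values of $Q$ has the shape of the left side. So for $\ell\mid D_1$, the Hilbert symbol $(D_1,t_\ell)_\ell$ is the same for all $\ell$-adic units $t_\ell$ represented by $Q$. If such units exist for all $\ell\mid D_1$, the product formula gives $\chi(Q)=\prod_{\ell\mid D_1}(D_1,t_\ell)_\ell$. In particular $\chi$ is well defined.

Put $Q|h=\det(h)^{-1}Q\circ h$. If $h\in GL_2(\mathbb Q)$ lies in $GL_2(\mathbb Z_\ell)$ for all $\ell\mid D_1$, and $Q|h$ has coefficients in $\Lambda$, then
$$\chi(Q|h)=\chi_1(\det h)\chi(Q).\qquad\text{Also}\qquad \chi(-Q)=-\chi(Q).\tag{4}$$

Let $X_r=\{x\in r+2M\Lambda: x^2<D\}$. For $x\in X_r$ write
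$$n=n_x=Mp^em,\qquad \rho(x)=\sum_{d\mid m}\varepsilon_x(d),$$
where $e\in\mathbb Z$, $m$ is a positive integer prime to $p$, and $d$ runs over the positive integers dividing $m$.

**Lemma 1.**

(a) *We have $\varepsilon_x(c)=\prod_\ell\epsilon_\ell(v_\ell(c))$. Here $\epsilon_\ell(k)=\chi_1(\ell)^k$ for $\ell\nmid D_1$, while for $\ell\mid D_1$*
$$\epsilon_\ell(k)=\begin{cases}1&k=0,\\ (D_1,-n)_\ell& k=v_\ell(n)>0,\\ 0&\text{otherwise.}\end{cases}$$

(b) *If $e$ is odd, then $\rho(x)=0$.*

(c) *If $D_1,D_2$ are coprime and fundamental, then $F(x)=\mathfrak F(n/N)$ for integers $x$ with $N\mid n$.*

*Proof.* (a) Let $\ell\mid D_1$. If $\ell$ divides both $c$ and $n/c$, then it divides $x$, so $\varepsilon_x(c)=0$. Otherwise take $t_\ell=c$ if $\ell\nmid c$, and $t_\ell=-n/c$ if $\ell\mid c$. In both cases $(D_1,t_\ell)_\ell=(D_1,c)_\ell\,\epsilon_\ell(v_\ell(c))$. Since $c>0$, the product formula gives $\prod_{\ell\mid D_1}(D_1,c)_\ell=\prod_{\ell\nmid D_1}\chi_1(\ell)^{v_\ell(c)}$.

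(b) The form $[-c,x,n/c]$ is equivalent to $-[-n/c,x,c]$, so $\varepsilon_x(n/c)=-\varepsilon_x(c)$. As $\chi_1(M)=\chi_1(p)=-1$, part (a) gives $\varepsilon_x(m/d)=(-1)^e\varepsilon_x(d)$. Sum over $d$.

(c) By definition $\mathfrak F(k)=\prod_{cc'=k}c^{\epsilon(c')}$. Here $\epsilon$ is completely multiplicative, with $\epsilon(\ell)=\chi_1(\ell)$ for $\ell\nmid D_1$ and $\epsilon(\ell)=\chi_2(\ell)$ for $\ell\mid D_1$. If $\ell$ divides both $D_1$ and $n$, then $v_\ell(n)=1$. As $-n$ is a norm from $\mathbb Q(\sqrt D)$, we get $(D_1,-n)_\ell=(D_2,-n)_\ell=\chi_2(\ell)$. Hence $\varepsilon_x=\epsilon$ on the divisors of $n$. Finally $\epsilon(n/N)=-1$, so $\epsilon(c')=-\epsilon(c)$. ∎

## 3. Expanding the CM product

For a pair of embeddings, put $\beta_i=\iota_i(\sqrt{D_i})$, and call $x=\frac12\operatorname{trd}(\beta_1\beta_2)$ its *invariant*. Since $B$ is definite and $D$ is not a square, $x^2<D$. Moreover
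$$\operatorname{trd}\big(\iota_1(\theta_1)\iota_2(\theta_2)\big)=(D+x)/2\in\Lambda.$$

Given $o_2$, define $r \bmod 2M$ by
$$(D+r)/2\equiv \operatorname{Tr}_{\mathbb F/(\mathbb Z/M)}\big(o_1(\theta_1)o_2(\theta_2)\big)\pmod M .$$
The right side is the image of $\theta_1\otimes\theta_2+\bar\theta_1\otimes\bar\theta_2$, which is a root of $T^2-DT+(D^2-D)/4$. Hence $r^2\equiv D\pmod{4M}$. The trace form on $\mathbb F$ is perfect, the elements $1,o_1(\theta_1)$ form a basis, and $o_2(\theta_2)$ has trace $D_2$. So $r$ determines $o_2$. There are $2^{\omega(M)}$ orientations and equally many classes $r$, so $o_2\mapsto r$ is a bijection.

The reduced trace of $R$ reduces to the trace of $\mathbb F$. Therefore, if $\iota_1$ has orientation $o_1$, then $\iota_2$ has orientation $o_2$ if and only if $x\in X_r$.

**Proposition 2.** *For $x\in X_r$, there are exactly $\rho(x)$ $R^\times$-classes of pairs with orientations $(o_1,o_2)$ and invariant $x$.*

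*Proof.* Let $B_x=K\oplus Kj$, where $j^2=-n$ and $jz=\bar zj$ for $z\in K$. In $B_x$ put
$$\beta_1=\sqrt{D_1},\qquad \beta_2=\beta_1^{-1}(x+2j),\qquad \theta_i=(D_i+\beta_i)/2.$$
Then $\beta_2^2=D_2$ and $\frac12\operatorname{trd}(\beta_1\beta_2)=x$. Conversely, for a pair in $B$ with invariant $x$, the element $(\beta_1\beta_2-x)/2$ anticommutes with $\beta_1$ and has square $-n$. So pairs of embeddings into $B$ with invariant $x$ are the same as isomorphisms $B_x\to B$.

By Lemma 1(a),
$$\rho(x)=\prod_{\ell\ne p}\rho_\ell,\qquad \rho_\ell=\sum_{k=0}^{v_\ell(m)}\epsilon_\ell(k).$$
We claim that $\rho_\ell=0$ whenever $B_x$ and $B$ differ at a prime $\ell\neq p$.

* If $\ell\nmid D_1$, they differ exactly when $\ell$ is inert in $K$ and $v_\ell(m)$ is odd. Then $\rho_\ell=0$.
* If $\ell\mid D_1$, they differ exactly when $(D_1,-n)_\ell=-1$. By (3) this forces $\ell\mid n$, and then $\rho_\ell=0$.

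Two non-isomorphic definite quaternion algebras differ at two or more primes. So the proposition holds if $B_x\not\cong B$. From now on assume $B_x\cong B$.

An *oriented order* is an Eichler $\Lambda$-order $R'$ of level $N^+$ together with an isomorphism $\prod_{\ell\mid M}R'_\ell/\operatorname{rad}R'_\ell\to\mathbb F$. Locally, $B_\ell^\times$ permutes these transitively, with stabiliser $\mathbb Q_\ell^\times R_\ell^\times$. By strong approximation $R$ has class number one [V, Theorem 28.5.5]. So $B^\times$ permutes the oriented orders transitively, with stabiliser $\mathbb Q^\times R^\times$.

Pull $R$ back along the isomorphisms $B_x\to B$. The classes to be counted then correspond to the oriented orders in $B_x$ that contain $\theta_1,\theta_2$ and induce $o_1$. The last condition determines the orientation uniquely. We must therefore count the Eichler $\Lambda$-orders of level $N^+$ in $B_x$ containing $\theta_1$ and $\theta_2$. This is a product of local counts over $\ell\neq p$, and we show that the count at $\ell$ is $\rho_\ell$.

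If $\ell\mid N^-/p$, there is one maximal order, it contains $\theta_1$ and $\theta_2$, and $\rho_\ell=1$.

Now let $\ell\nmid N^-$, and put $\mathcal O=\mathcal O_1\otimes\mathbb Z_\ell$. Choose $u_0\in K_\ell$ of norm $-n$. Identify $B_x\otimes\mathbb Q_\ell$ with $\operatorname{End}_{\mathbb Q_\ell}(K_\ell)$ by letting $j$ act as $z\mapsto u_0\bar z$. The maximal orders containing $\mathcal O$ are the rings $\operatorname{End}(\lambda\mathcal O)$ with $\lambda\in K_\ell^\times/\mathbb Q_\ell^\times\mathcal O^\times$. By Hilbert 90, the map $\lambda\mapsto u=u_0\bar\lambda/\lambda$ identifies them with the elements $u$ of norm $-n$, modulo $\{\bar z/z:z\in\mathcal O^\times\}$.

Put $\eta=(x+D_2\sqrt{D_1})/2\in\mathcal O$ and $\mathfrak d=\sqrt{D_1}\,\mathcal O$. Then
$$\theta_2(\lambda z)=\lambda\,\frac{\eta z+u\bar z}{\sqrt{D_1}}=\lambda\,\frac{(\eta+u)z-u(z-\bar z)}{\sqrt{D_1}} .$$
Since $z-\bar z\in\mathfrak d$ for $z\in\mathcal O$, the element $\theta_2$ preserves $\lambda\mathcal O$ if and only if
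$$u\in-\eta+\mathfrak d.\tag{5}$$

*Case $\ell\nmid D_1$.* Condition (5) says $u\in\mathcal O$. If $\ell$ is inert, this gives one maximal order, and $\rho_\ell=1$. If $\ell$ splits, it gives $v_\ell(n)+1$ maximal orders, which form a path in the Bruhat–Tits tree. For $\ell\nmid N^+$ we count its vertices, and for $\ell\mid N^+$ its edges. In both cases we get $v_\ell(m)+1=\rho_\ell$.

*Case $\ell\mid D_1$.* There are two classes, represented by $u_0$ and $u_0\bar\varpi/\varpi$, where $\varpi$ is a uniformiser. The norm induces a map $\mathcal O/\mathfrak d\to\mathbb Z_\ell/D_1\mathbb Z_\ell$ with two properties: it is injective on non-units, and on units its kernel has order two and is generated by $\bar\varpi/\varpi$. To check this:

* For odd $\ell$, the map is squaring on $\mathbb F_\ell$, and $\bar\varpi/\varpi\equiv-1$.
* For $\ell=2$ and $D_1=4k$ with $k\equiv3\pmod4$, take $\varpi=1+\sqrt k$. The units $1$ and $\sqrt k\equiv\bar\varpi/\varpi$ have norm $1$ modulo $4$. The non-units $0,\varpi$ have norms $0,2$.
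* For $\ell=2$ and $D_1=4k$ with $k\equiv 2\pmod 4$, take $\varpi=\sqrt k$. The units $\pm1$ and $\pm1+\varpi$ have norms $1$ and $1-k$ modulo $8$. The non-units $0,2,\varpi,2+\varpi$ have the distinct norms $0,4,-k,4-k$.

By (3), $\operatorname{Nm}\eta\equiv-n\pmod{D_1}$. So exactly one class satisfies (5) if $\ell\nmid n$, and both do if $\ell\mid n$. This count is again $\rho_\ell$. ∎

For $x\in X_r$ put
$$\alpha=\frac{x+\sqrt D}2,\qquad \alpha'=\frac{x-\sqrt D}2,\qquad v=v_p(\alpha),\qquad v'=v_p(\alpha').$$
Then $\alpha\alpha'=-n$, so $v+v'=e$. Since $\alpha-\alpha'$ is a unit, either $v=v'\le0$, or one of $v,v'$ is $0$ and the other is positive. The second case occurs exactly for the $x$ indexing $P_r$, and then $v-v'=\delta_p(x)e$. For $k\geq1$ we also have
$$v>-k\iff x\in r+2Mp^{1-k}\mathbb Z,\qquad\qquad v\le -k\ \Longrightarrow\ \alpha/\alpha'\equiv1\pmod{p^k}.\tag{6}$$

**Proposition 3.** *The product $J_r$ converges, and $J_r=\prod_{x\in X_r}(\alpha/\alpha')^{(-1)^v\rho(x)}$.*

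*Proof.* For a pair with invariant $x$, the projector $\frac12(1+\beta_i/\sqrt{D_i})$ equals $(\tau_i-\tau_i')^{-1}\binom{\tau_i}{1}(1,\,-\tau_i')$. Computing the trace of the product of the two projectors in both ways gives the first identity below. Adding $1$ gives the second.
$$\frac{(\tau_1'-\tau_2)(\tau_1-\tau_2')}{(\tau_1-\tau_1')(\tau_2-\tau_2')}=\frac{\alpha'}{\sqrt D},\qquad
\frac{(\tau_1-\tau_2)(\tau_1'-\tau_2')}{(\tau_1-\tau_1')(\tau_2-\tau_2')}=\frac{\alpha}{\sqrt D}.$$
Hence $[\tau_1,\tau_2]=\alpha/\alpha'$. The numerators are norms from $\mathbb Q_{p^2}$, so they have even valuation. Thus $s(\iota_1)s(\iota_2)=(-1)^v$. Now apply Proposition 2. Convergence follows from (6), since only finitely many $x\in X_r$ have $v>-k$. ∎

**Lemma 4.** *In the setting of §1.1, $\Theta/\Theta_p=J_r^{w_1w_2/2}$, where $r$ is given by the orientations of the chosen CM points.*

*Proof.* We have $R^\times=p^{\mathbb Z}\Gamma\sqcup\pi p^{\mathbb Z}\Gamma$, where $\pi$ has norm $p$ and induces the Atkin–Lehner involution. Conjugation by $\pi$ preserves orientations and reverses signs.

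By Eichler's theory of optimal embeddings [V, Ch. 30], $\operatorname{Pic}(\mathcal O_i)$ acts simply transitively on the $R^\times$-classes of embeddings with a given orientation. These are the same as the $\Gamma$-classes with a given orientation and sign.

The stabiliser of $\iota_i$ in $\Gamma$ is $\iota_i(\mathcal O_i^\times)$, and the stabiliser of a pair is $\{\pm1\}$. So each class of pairs with $s(\iota_1)s(\iota_2)=1$ occurs $w_1w_2/2$ times in one of $\Theta,\Theta_p$, and each class with $s(\iota_1)s(\iota_2)=-1$ occurs $w_1w_2/2$ times in the other. We choose the two base points with equal signs, so that the first of these is $\Theta$. The other choice inverts $\Theta/\Theta_p$, which the exponent in (GD) allows. ∎

## 4. Proof of Theorem A

The symbol $\phi_r$ is $\Gamma_0(N)$-invariant, because $\Gamma_0(N)$ preserves $\chi(Q)$, the condition $N\mid a$, and the class $b\bmod 2N$. By (4), the substitution $[a,b,c]\mapsto[-a,b,-c]$ shows that $\phi_r$ is even.

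**Step 1: a description of the measure.** Let $\mathcal Q$ be the set of forms $[a,b,c]$ over $\Lambda$ of discriminant $D$ with $a\in M\Lambda$ and $b\in r+2M\Lambda$. Each has two roots in $\mathbb Q_p$:
$$\xi_Q=\frac{-b-\sqrt D}{2a}=\frac{-2c}{b-\sqrt D},\qquad \xi_Q'=\frac{-b+\sqrt D}{2a}=\frac{-2c}{b+\sqrt D}.$$
For a compact open set $U\subset\mathbb Z_p$, put
$$\mu\{y,z\}(U)=\sum_{Q\in\mathcal Q}\chi(Q)\,i_Q(y,z)\,\big(\mathbf 1_U(\xi_Q)-\mathbf 1_U(\xi'_Q)\big).\tag{7}$$
We show that this sum is finite, and evaluate it.

First take $U=\mathbb Z_p$. Suppose exactly one root lies in $\mathbb Z_p$. Then $a=\sqrt D/(\xi'_Q-\xi_Q)$ lies in $p\mathbb Z_p$, and $b=-a(\xi_Q+\xi_Q')$ and $c=a\xi_Q\xi'_Q$ lie in $\mathbb Z_p$. So $Q$ is one of the forms defining $\phi_r$.

Conversely, take such a form. If $\delta_p(b)=1$, then $(b-\sqrt D)/2$ is a unit, so $\xi_Q\in\mathbb Z_p$ and $\xi'_Q\notin\mathbb Z_p$. If $\delta_p(b)=-1$, the roles are reversed. Hence $\mu\{y,z\}(\mathbb Z_p)=\phi_r\{y,z\}$.

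Next let $h=\left(\begin{smallmatrix}p^k&t\\0&1\end{smallmatrix}\right)$ with $t\in\mathbb Z$. The map $Q\mapsto Q|h$ permutes $\mathcal Q$, moves both roots by $h^{-1}$, and multiplies $\chi$ by $(-1)^k$. Also $i_{Q|h}(h^{-1}y,h^{-1}z)=i_Q(y,z)$. So (7) is a finite sum for $U=h\mathbb Z_p$, and
$$\mu\{y,z\}(t+p^k\mathbb Z_p)=(-1)^k\phi_r\Big\{\frac{y-t}{p^k},\frac{z-t}{p^k}\Big\}.$$
The sum (7) is additive in $U$. Splitting $\mathbb Z_p$ into residue classes modulo $p$ therefore gives $U_p\phi_r=-\phi_r$. As $\phi_r$ is even, we also get $\mu\{0,\infty\}=\mu_{\phi_r}$.

**Step 2: expanding $E(\phi_r)$.** The forms in $\mathcal Q$ with $i_Q(0,\infty)\ne0$ are those with $ac<0$. They are
$$Q=[-n_x/c,\,x,\,c],\qquad x\in X_r,\quad c=\pm p^id,\quad i\in\mathbb Z,\quad d\mid m .$$
For such a form,
$$\chi(Q)\,i_Q(0,\infty)=(-1)^i\varepsilon_x(d),\qquad \xi_Q=-c/\alpha',\qquad \xi_Q'=-c/\alpha.$$
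The root $\xi_Q$ is a unit exactly when $i=v'$, and $\xi_Q'$ is a unit exactly when $i=v$. So for $U\subset\mathbb Z_p^\times$,
$$\mu_{\phi_r}(U)=\sum_{x\in X_r}\sum_{d\mid m}\varepsilon_x(d)\sum_{\pm}\Big((-1)^{v'}\mathbf 1_U\big(\pm dp^{v'}/\alpha'\big)-(-1)^{v}\mathbf 1_U\big(\pm dp^{v}/\alpha\big)\Big).\tag{8}$$
If $U$ is a residue class modulo $p^k$, the terms with $v\le-k$ vanish by (6).

Define the unit
$$E_x=\prod_{d\mid m}\Big(\big(dp^{v'}/\alpha'\big)^{(-1)^{v'}}\big(dp^{v}/\alpha\big)^{-(-1)^{v}}\Big)^{\varepsilon_x(d)} .$$
For $p^k>2$, each pair $\pm u$ of units modulo $p^k$ has exactly one representative in $(0,p^k/2)$. Substituting (8) into (1) therefore gives
$$E(\phi_r)\equiv\pm\prod_{x\in X_r,\ v>-k}E_x\pmod{p^k}.\tag{9}$$
If $v=v'$, then $E_x=(\alpha/\alpha')^{(-1)^v\rho(x)}$. So the product of all the $E_x$ converges, and $E(\phi_r)=\pm\prod_{x\in X_r}E_x$.

**Step 3: comparison.** Let $C_x=(\alpha/\alpha')^{(-1)^v\rho(x)}$ be the factor in Proposition 3. We have just seen that $C_x=E_x$ when $v=v'$.

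Suppose $v\ne v'$, so that $x$ indexes a factor of $P_r$. Then $e>0$ and
$$F(x)=\prod_{d\mid m}\prod_{i=0}^{e-1}(p^id)^{-(-1)^i\varepsilon_x(d)} .$$

If $e$ is even, then $v$ and $v'$ are even, and
$$E_x=(p^{v'-v}\alpha/\alpha')^{\rho(x)},\qquad F(x)=p^{e\rho(x)/2}.\tag{10}$$
Hence $C_x/E_x=p^{(v-v')\rho(x)}=F(x)^{2\delta_p(x)}$.

If $e$ is odd, then $\rho(x)=0$ by Lemma 1(b), and $(-1)^{v'}=-(-1)^v=\delta_p(x)$. So
$$C_x=1,\qquad E_x=\prod_{d\mid m}d^{\,2\delta_p(x)\varepsilon_x(d)},\qquad F(x)=\prod_{d\mid m}d^{-\varepsilon_x(d)}.$$
Again $C_x/E_x=F(x)^{2\delta_p(x)}$.

Multiplying over all $x$ gives $J_r=\pm P_rE(\phi_r)$. ∎

## 5. Proof of Theorem B

**Part 1.** The expression (2) for $\phi$ treats all primes dividing $N^-$ alike. Applying Theorem A at each of them gives $U_\ell\phi=-\phi$ for all $\ell\mid N^-$.

For $\ell\mid N$, let $W_\ell=\left(\begin{smallmatrix}\ell s&t\\Nu&\ell w\end{smallmatrix}\right)$ be an Atkin–Lehner matrix of determinant $\ell$. The map $Q\mapsto Q|W_\ell$ permutes the integral forms of discriminant $D$ with $N\mid a$. The new middle coefficient is
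$$2ast+b\big(\ell sw+(N/\ell)tu\big)+2cNuw .$$
This is $\equiv-b\pmod{2\ell}$ and $\equiv b\pmod{2N/\ell}$. So $\delta(b)$ changes sign exactly when $\ell\mid N^-$. By (4), the same holds for $\chi(Q)$. Hence $\phi$ is invariant under the group $\Gamma_0^*(N)$ generated by $\Gamma_0(N)$ and the $W_\ell$.

Let $\mathcal L$ be the group of even, $\mathbb Z$-valued, $\Gamma_0^*(N)$-invariant modular symbols on which $U_\ell=-1$ for all $\ell\mid N^-$. We have shown that $\phi\in\mathcal L$.

Since $N$ is squarefree, $\Gamma_0^*(N)$ has a single cusp. Its complex modular symbols therefore form $H^1(X_0^*(N),\mathbb C)$. By the Eichler–Shimura isomorphism, the map
$$f\mapsto\phi_f,\qquad \phi_f\{y,z\}=\pi i\Big(\int_y^z+\int_{-y}^{-z}\Big)f(\tau)\,d\tau,$$
identifies $S_2(\Gamma_0^*(N))$ with the even symbols. This map is injective and $U_\ell$-equivariant on $S_2(\Gamma_0(N))$. If $f|W_\ell=f$, the trace of $f$ to level $N/\ell$ is $f+U_\ell f$. So $U_\ell f=-f$ holds exactly when $f$ is $\ell$-new. Thus $\mathcal L\otimes\mathbb C\cong V$, and $\mathcal L$ has rank $g$.

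Any $g+1$ elements of $\mathcal L$ satisfy a nontrivial relation $\sum k_j\phi_j=0$. Applying the homomorphism $E$ and Theorem A gives the stated relation.

**Part 2.** If $V=0$ then $\phi=0$, so $J=\pm P$. It remains to check the listed levels.

For $N\in\{30,42,66,70,78,105,110\}$, the curve $X_0^*(N)$ has genus zero [CN], so $V=0$.

Now let $N^+=1$. The Jacquet–Langlands correspondence identifies $S_2^{\rm new}(\Gamma_0(N))$ with the differentials on $X_N$, and $W_d$ with $(-1)^{\omega(d)}w_d$; see [D2, §6]. Hence $\dim V\le g(X_N/w_N)$, which handles the 29 levels of [D2].

If $w_d$ has $\nu_d$ fixed points, its trace on differentials is $1-\nu_d/2$. Therefore
$$\dim V=2^{-\omega(N)}\Big(g(X_N)-1-\frac12\sum_{1<d\mid N}(-1)^{\omega(d)}\nu_d\Big).$$
The standard genus and fixed-point formulas [O] give the following table. Its last row is used in §6.

| $N$ | $g(X_N)$ | nonzero $\nu_d$ | $\dim V$ |
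|---|---|---|---|
| 330 | 5 | $\nu_3=\nu_{22}=\nu_{33}=\nu_{165}=\nu_{330}=8$ | 0 |
| 510 | 9 | $\nu_3=\nu_{10}=\nu_{85}=\nu_{102}=8,\ \nu_{510}=16$ | 0 |
| 215 | 15 | $\nu_{43}=8,\ \nu_{215}=28$ | 1 |

**Part 3.** Fix embeddings of $\overline{\mathbb Q}$ into $\mathbb C$ and $\mathbb C_p$. For each newform $f\in V$, choose a period $\Omega_f$ such that $\phi_f/\Omega_f$ has algebraic values. By Part 1,
$$\phi=\sum_f\lambda_f\,\phi_f/\Omega_f\qquad\text{with }\lambda_f\in\overline{\mathbb Q}.$$
If all $\lambda_f$ vanish, then $\phi=0$ and $J=\pm P$.

Since $a_p(f)=-1$, the definition in [MTT] reads $L_p(f,s)=\int_{\mathbb Z_p^\times}\langle t\rangle^{s-1}d\mu_{\phi_f/\Omega_f}$. By (1) and evenness,
$$\log_pE(\phi)=\frac12\int_{\mathbb Z_p^\times}\log_p t\;d\mu_\phi=\frac12\sum_f\lambda_fL_p'(f,1).$$

Finally let $D_1,D_2$ be coprime and fundamental, and let $\gamma_Q$ be the oriented closed geodesic on $X_0(N)$ attached to $Q$. With a suitable orientation convention, (2) says that $\phi$ is the intersection pairing with the cycle
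$$Z=\frac12\sum_{Q\bmod\Gamma_0(N)}\delta(b)\chi(Q)\gamma_Q.$$
This cycle has real coefficients. By Poincaré duality, $\lambda_f=0$ if and only if $\int_Zf\,d\tau=0$.

The Atkin–Lehner group fixes $f$, preserves $\delta(b)\chi(Q)$, and permutes the classes $b\bmod 2N$ simply transitively. So $\int_Zf\,d\tau$ is a nonzero multiple of
$$I_f=\sum_{\substack{Q\bmod\Gamma_0(N)\\ N\mid a,\ b\equiv r_0\ (2N)}}\chi(Q)\int_{\gamma_Q}f\,d\tau .$$
We now use the explicit Waldspurger formula of Popa [Pop, Theorem 6.3.1]; see also [MW]. It applies to a newform of squarefree level $N$, a real quadratic field in which all primes dividing $N$ split, and a narrow class character $\chi$. It states that $|I_f|^2$ is a nonzero multiple of $L(f/\mathbb Q(\sqrt D),\chi,1)$. For our genus character this value is $L(f,\chi_1,1)L(f,\chi_2,1)$. ∎

## 6. Proof of Theorem D

By the table, $X_{215}/w_{215}$ has genus $(15+1)/2-28/4=1$, and $V$ is spanned by one newform $f$. Take $p=5$ and $M=43$.

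We compute $\mu_\phi(1+5\mathbb Z_5)$ from (8). Only the integers $x\equiv r\pmod{86}$ with $x^2<D$ contribute. The next table lists all of them for three admissible pairs. All the values $\varepsilon_x(d)$ that occur equal $1$. The square root and the last two columns before the contribution are given modulo $5$.

| $(D_1,D_2)$ | $\sqrt D$ | $x$ | $m$ | $(v,v')$ | $\alpha/5^v$ | $\alpha'/5^{v'}$ | contribution |
|---|---|---|---|---|---|---|---|
| $(-23,-52)$ | 1 | 32 | 1 | $(0,0)$ | 4 | 3 | $-1$ |
| $(-23,-47)$ | 1 | 7 | 6 | $(0,0)$ | 4 | 3 | $2-2=0$ |
| $(-47,-107)$ | 2 | 27 | 1 | $(0,2)$ | 2 | 1 | $1$ |
| $(-47,-107)$ | 2 | $-59$ | 9 | $(0,0)$ | 4 | 2 | $1-2=-1$ |

For $(-23,-52)$ we have $P=1$, while Proposition 3 gives $J\equiv4/3\equiv3\pmod5$. Here $w_1=w_2=2$, so (GD) fails.

The same row shows that the functional $\phi\mapsto\mu_\phi(1+5\mathbb Z_5)$ is nonzero on $\mathcal L$. As $\mathcal L$ has rank one, the functional is injective. So $\phi=0$ for $(-23,-47)$ and for $(-47,-107)$. For the latter pair this gives $J=\pm F(27)^{\pm2}=\pm5^{\pm2}$. This holds at both primes, because $\phi$ is independent of $p$ up to sign.

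By Theorem B(3), the first pair shows $L(f,\chi_{-23},1)\neq0$. The second then shows $L(f,\chi_{-47},1)=0$. Applying Theorem B(3) once more gives $J=\pm P$ for every admissible pair $(-47,D_2)$ of coprime fundamental discriminants. ∎

## 7. Proof of Theorem C

We construct pairs for which the product in (9) has a single factor. Throughout, $q$ is large, and all estimates are uniform in $p<q$. Replacing $r$ by $-r$, or $\sqrt D$ by $-\sqrt D$, inverts both $J$ and $P$. So these choices do not matter.

**Step 1: a small $D_1$.** We use the following case of [Pol, Theorem 1.1], which applies because $0.152>1/(4\sqrt e)$:

> For every sufficiently large $k$ and every nontrivial Dirichlet character $\psi$ modulo $k$, there are at least two primes $\ell\le k^{0.152}$ with $\psi(\ell)\notin\{0,1\}$.

Using Kronecker symbols, consider the surjection
$$\kappa:(\mathbb Z/4pq)^\times\to\{\pm1\}^3,\qquad b\mapsto\Big(\Big(\frac{-4}b\Big),\Big(\frac bp\Big),\Big(\frac bq\Big)\Big).$$
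Choose $b_0\in\{3,7\}$ different from $p$. One of the characters $(\frac\cdot q)$ and $(\frac{-4}{\cdot})(\frac\cdot q)$ modulo $4q$ is trivial at $b_0$. It equals $-1$ at some prime $b_1\ne p$ with $b_1\le(4q)^{0.152}$.

There is a nontrivial character modulo $4pq$ that factors through $\kappa$ and is trivial at $b_0$ and $b_1$. It equals $-1$ at some prime $b_2\le(4pq)^{0.152}$.

The three elements $\kappa(b_i)$ generate $\{\pm1\}^3$. So some product $\Delta$ of distinct $b_i$ satisfies
$$\Delta\equiv3\pmod 4,\qquad \Big(\frac{-\Delta}p\Big)=\Big(\frac{-\Delta}q\Big)=-1,\qquad \Delta\le q^{0.46}.$$
Put $D_1=-\Delta$. It is fundamental and has at most three prime factors.

**Step 2: a small $m$.** We have $\prod_{\ell\mid\Delta}(\frac{-q}\ell)=\chi_1(-q)=1$. By genus theory there is a reduced positive form $[a,b,c]$ of discriminant $-\Delta$ whose values $t$ prime to $\Delta$ satisfy $(\frac t\ell)=(\frac{-q}\ell)$ for all $\ell\mid\Delta$.

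The polynomial $aY^2+bY+c$ has at most one root modulo each $\ell\mid\Delta$. So its value $t$ at one of $Y=0,\dots,4$ is prime to $\Delta$. Then $t\le21\Delta$, and every prime factor of $t$ splits in $K$.

Let $m$ be the squarefree integer for which $t/m$ is a square. Then $m\le21\Delta$, the integer $m$ is prime to $\Delta pq$, and $-qm$ is a nonzero square modulo each $\ell\mid\Delta$. Put $\rho=2^{\omega(m)}$, so that $\rho=q^{o(1)}$.

**Step 3: a progression.** Call $p$ *small* if $p\le q^{1/1000}$, and *large* otherwise. Put $n=p^2qm$ if $p$ is small, and $n=qm$ if $p$ is large. We will take
$$D=x^2+4n,\qquad 0<x\le X:=q^{0.99}.$$
Then $D\le2X^2$.

If $p$ is small, choose $u\in\{1,1+p\}$ with $\log_p(u^2/qm)\not\equiv0\pmod{p^4}$. This is possible because $\log_p((1+p)^2)$ has valuation at most $3$.

Let $H$ be the least common multiple of $\Delta$, the squares of the primes below $100$, and, if $p$ is small, $p^4$. There is a residue class of $x$ modulo $H$ on which:

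* $x$ is odd, $\Delta\mid D$, and $\ell^2\nmid D$ for all primes $\ell<100$;
* $x\equiv u-n/u\pmod{p^4}$, if $p$ is small.

We check this prime by prime. For $\ell\mid\Delta$, the polynomial $x^2+4n$ has a simple root modulo $\ell$, and this root has a lift that is not a root modulo $\ell^2$. For small $p$, the second condition makes $x$ prime to $p$, so $p\nmid D$. For any other odd $\ell<100$, one of $x\equiv0,1$ gives $\ell\nmid D$. At $2$ it suffices that $x$ be odd.

We have $H\ll\Delta q^{0.004}$. The class contains $T+O(1)$ integers in $(0,X]$, where $T=X/H\gg q^{0.526}$.

**Step 4: most of these $D$ are squarefree.** We follow Estermann's argument [Es]. Suppose $\ell^2\mid D$ for a prime $\ell$. Then $\ell>100$, and $\ell\ne p$ if $p$ is small.

* Each $\ell\mid\Delta$ accounts for at most $T/\ell+1$ values of $x$. The total is at most $3T/100+3$.
* If $\ell\nmid\Delta$ and $\ell\le T$, then $\ell\nmid H$ and $\ell^2\nmid n$. So $x$ lies in at most two classes modulo $\ell^2$. The total is at most $\sum_{100<\ell\le T}2(T/\ell^2+1)\le T/50+o(T)$.
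* If $\ell>T$, then $D=\Delta j\ell^2$ for a positive integer $j\le2H^2/\Delta\ll q^{0.468}$.

In the last case, for fixed $j$, the equation $x^2-\Delta j\ell^2=-4n$ has at most $q^{o(1)}$ solutions with $0<x\le X$. If $\Delta j$ is a square, this follows by factoring. Otherwise $x+\ell\sqrt{\Delta j}$ lies in $[1,3X]$ and generates an ideal of norm $4n$ in a real quadratic field. The number of such ideals is at most the number of divisors of $4n$, and each has $O(\log X)$ generators in that interval. So the last case contributes $o(T)$.

Thus $D$ is squarefree for all but $(1/20+o(1))T$ values of $x$.

For squarefree $D$, the number $D_2=-D/\Delta\equiv1\pmod4$ is a fundamental discriminant prime to $D_1$. Since $D\equiv x^2\not\equiv0\pmod q$, the prime $q$ is inert in both fields. So $(D_1,D_2)$ is admissible provided $D$ is the square of a $p$-adic unit.

Suppose it is admissible, and take $r=x$. Then $\rho(x)=\rho$ by Lemma 1(a). If $k\ge1$ and $p^{k-1}D^{1/2}\le q$, then $x$ is the only element of $x+2qp^{1-k}\mathbb Z$ in the real interval $(-D^{1/2},D^{1/2})$. For such $k$ with $p^k>2$, equations (6) and (9) give
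$$E(\phi)\equiv\pm E_x\pmod{p^k}.\tag{11}$$
Moreover, only $x$ can contribute to $P$. So $P=1$ if $p$ is large, and $P=p^{\pm2\rho}$ by (10) if $p$ is small. Since $J=\pm P\,E(\phi)$ and $E(\phi)$ is a unit, it remains to show that $E(\phi)^{24}\ne1$ for enough $x$.

**Step 5: small $p$.** Here $D\equiv x^2\pmod{4p^2}$ and $p\nmid x$. So every squarefree $D$ gives an admissible pair.

The numbers $\alpha,\alpha'$ are the roots of $Y^2-xY-n$. Choose $\sqrt D$ so that $\alpha$ is the unit root. By Hensel's lemma, $\alpha\equiv u\pmod{p^4}$. By (10), $E_x=(-\alpha^2/qm)^\rho$. Hence $\log_pE_x\not\equiv0\pmod{p^k}$ for $k=v_p(\rho)+4$.

We have $p^{k-1}\le\rho p^3\le q^{0.004}$, so (11) applies and gives $\log_pE(\phi)\ne0$. This holds for at least $(19/20-o(1))T$ values of $x$. By Theorem B(3), $L_p'(f,1)\neq0$ for some newform $f\in V$.

**Step 6: large $p$.** Here $p\nmid 2nH$. By Weil's bound and completion, the sum of $\big(\frac{x^2+4n}p\big)$ over our progression is
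$$O\big(T/p+p^{1/2}\log p\big)=o(T).$$
So $D$ is a nonzero square modulo $p$ for $(1/2+o(1))T$ values of $x$.

If such a $D$ is squarefree, then (11) with $k=1$ gives $E(\phi)\equiv\pm(\alpha^2/n)^\rho\pmod p$. If $E(\phi)^{24}=1$, then $\alpha$ lies in one of at most $48\rho$ classes modulo $p$, and therefore so does $x=\alpha-n/\alpha$. This excludes at most $48\rho(T/p+1)=o(T)$ values of $x$. Hence $E(\phi)^{24}\neq1$ for at least $(9/20-o(1))T$ values of $x$.

In both cases we have found more than $q^{1/2}$ values of $x$, and distinct values give distinct pairs. ∎
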